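\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\tfrac12}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ci}{\operatorname{Ci}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{The third-order term in the second moment of $S_n(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n(t)$ be the $n$th antiderivative of $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. On the Riemann Hypothesis, Chirre and Quesada-Herrera found two terms in the expansion of $\int_0^T|S_n(t)|^2\,\d t$ for $n\ge1$, with an error $O\big(T\sqrt{\log\log T}/(\log T)^{2n+1/2}\big)$. Under the same hypothesis, and for all $n\ge0$, we reduce the error to $O\big(T\log\log T/(\log T)^{2n+2}\big)$, remove the factor $\log\log T$ on average, and identify the third-order term. We prove that the order $T/(\log T)^{2n+2}$ cannot be lowered for $n=0$, for $n=1$, and for every $n$ outside a set whose reciprocals have a finite sum. After a change in the second-order term, the error becomes $O(T^\theta)$ for any prescribed $\theta>0$. We also treat short intervals.
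\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of the Riemann zeta-function, repeated according to multiplicity. If $t>0$ is not an ordinate, the number of zeros with $0<\gamma\le t$ is
\begin{equation}\label{RvM}
N(t)=\frac{\vartheta(t)}{\pi}+1+S(t),\qquad \vartheta(t)=\arg\Gamma\Big(\frac14+\frac{it}2\Big)-\frac t2\log\pi,
\end{equation}
where $S(t)=\frac1\pi\arg\zeta(\hh+it)$, with the usual choice of branch. Put $S_0=S$ and $S_n(t)=\delta_n+\int_0^tS_{n-1}(\tau)\,\d\tau$ for $n\ge1$, where
\[
\delta_{2k-1}=\frac{(-1)^{k-1}}{\pi(2k-2)!}\int_{1/2}^\infty(\sigma-\hh)^{2k-2}\log|\zeta(\sigma)|\,\d\sigma,\qquad \delta_{2k}=\frac{(-1)^{k-1}}{4^k(2k)!}.
\]
With this normalization, a theorem of Littlewood \cite[Theorem 11]{L} shows that the Riemann Hypothesis (RH) implies
\begin{equation}\label{Litt}
S_n(t)\ll_n\log(t+2)\qquad(n\ge0,\ t>0).
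\end{equation}
For $n=0,1$ the bound \eqref{Litt} is unconditional.

The leading term of the second moment of $S_n(t)$ is known from work of Titchmarsh, Selberg \cite{S} and Fujii; see \cite{CQ} for the history. The next term involves Montgomery's function \cite{M}
\[
F(\alpha)=F(\alpha,T)=\Big(\frac T{2\pi}\log T\Big)^{-1}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}w(\gamma-\gamma'),\qquad w(u)=\frac4{4+u^2}.
\]
To treat all $n\geq 0$ together, set
\[
C_n=\sum_{m\ge2}\frac{\Lambda^2(m)}{m(\log m)^{2n+2}}\quad(n\ge1),\qquad
C_0=\lim_{y\to\infty}\bigg(\sum_{2\le m\le y}\frac{\Lambda^2(m)}{m\log^2m}-\log\log y\bigg),
\]
and
\[
M_0(u)=C_0+\log u,\qquad M_n(u)=C_n-\frac1{2n\,u^{2n}}\quad(n\ge1),\qquad J_n(T)=\int_1^\infty\frac{F(\alpha)}{\alpha^{2n+2}}\,\d\alpha .
\]
For $T\ge3$ we define the normalized error $E_n(T)$ by
\begin{equation}\label{defE}
\int_0^T|S_n(t)|^2\,\d t=\frac T{2\pi^2}\bigg[M_n(\log T)+\frac{J_n(T)}{(\log T)^{2n}}+\frac{E_n(T)}{(\log T)^{2n+2}}\bigg].
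\end{equation}
On RH, Goldston \cite{G} proved that $E_0(T)=o(\log^2T)$, and Chirre and Quesada-Herrera \cite[Theorem 1]{CQ} proved that
\begin{equation}\label{old}
E_n(T)\ll(\log T)^{3/2}\sqrt{\log\log T}\qquad(n\ge1).
\end{equation}
Analogues of Goldston's theorem for $\log|\zeta(\hh+it)|$ and for the number variance appear in \cite{LMQ}. For $n=0$, more is known under further conjectures. Assuming RH and a quantitative Twin Prime Conjecture, Chan \cite{Chan1} obtained a third-order term of size $T/\log^2T$ with an error $O(T\log\log T/\log^3T)$; he normalizes $F$ with $T/2\pi$ in place of $T$. In \cite{Chan2} he derived all lower-order terms from the pair correlation formula predicted by the Ratios Conjecture.

\subsection{The error term in the second moment}
Our main result replaces the right-hand side of \eqref{old} by $\log\log T$, with no hypothesis beyond RH.

\begin{theorem}\label{thm:main}
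Assume RH, and fix an integer $n\ge0$. Then $E_n(T)\ll\log\log T$. In particular, for $n\ge1$,
\begin{equation}\label{main}
\int_0^T|S_n(t)|^2\,\d t=\frac{C_n}{2\pi^2}\,T+\frac T{2\pi^2(\log T)^{2n}}\bigg[\int_1^\infty\frac{F(\alpha)}{\alpha^{2n+2}}\,\d\alpha-\frac1{2n}\bigg]+O\bigg(\frac{T\log\log T}{(\log T)^{2n+2}}\bigg).
\end{equation}
Moreover, there is an absolute constant $c>0$ such that, for $X\ge3$,
\begin{equation}\label{expE}
\int_X^{2X}\exp\big(c\,|E_n(T)|\big)\,\d T\ll X.
\end{equation}
\end{theorem}

In fact we have a formula for $E_n(T)$. For $y>0$ and $x\ge1$, write
\[
a(y)=\min\{y,1/y\},\qquad b_m=b_m(x)=\frac{\Lambda(m)}{\sqrt m}\,a\Big(\frac mx\Big),
\]
and consider the following sums over pairs of prime powers:
\begin{equation}\label{defDelta}
\Delta(x,t)=2\sum_{m<\ell}b_mb_\ell\,\frac{\sin(t\log(\ell/m))}{\log(\ell/m)},\qquad
\cP(T)=\frac1T\int_1^T\Delta(x,T)\,\frac{\d x}x .
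\end{equation}
The series converges absolutely, as we show in Section \ref{sec:primes}. Throughout the paper, $\kappa_n=\frac14(2n+2)(2n+3)$.

\begin{theorem}\label{thm:third}
Assume RH, and fix an integer $n\ge0$. Then
\begin{equation}\label{third}
E_n(T)=\cP(T)-\frac{4\pi}3+\frac{2n+3}4-\kappa_nJ_{n+1}(T)+O\Big(\frac{\log\log T}{\log T}\Big).
\end{equation}
The error in \eqref{third} becomes $O(T^{-1/2}\log^3T)$ if $\cP(T)-\frac{4\pi}3$ is replaced by
\begin{equation}\label{fine}
\frac{(\log T)^{2n+2}}T\int_2^T\Big(\frac{\Delta(x,T)}x-\frac{4\pi}3\Big)\Big(1-\frac{\kappa_n}{\log^2x}\Big)\frac{\d x}{(\log x)^{2n+2}}.
\end{equation}
\end{theorem}

The average of $\cP(T)$ depends on the densities of twin primes and of other prime pairs, so we cannot evaluate it. Sieve bounds show, however, that it is too small to cancel the constant $4\pi/3$. This leads to lower bounds for the error, which we state in terms of the logarithmic mean
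\[
\cL_X(f)=\frac1{\log(X/3)}\int_3^Xf(T)\,\frac{\d T}T .
\]

\begin{theorem}\label{thm:sharp}
Assume RH. The following hold as $X\to\infty$.
\begin{enumerate}
\item[(I)] We have $\limsup\cL_X(E_0)<-0.3$ and $\limsup\cL_X(E_1)<-0.03$.
\item[(II)] If $\mathcal N$ is the set of $n\ge1$ for which $\cL_X(E_n)\to0$, then $\sum_{n\in\mathcal N}1/n<\infty$.
\item[(III)] Assume also the Strong Pair Correlation Conjecture, that $F(\alpha,T)\to1$ uniformly on compact subsets of $[1,\infty)$. Then $\limsup\cL_X(E_n)<-0.8$ for every $n\ge0$.
\end{enumerate}
\end{theorem}

Thus, for $n\notin\mathcal N$, and in particular for $n=1$, the error in \eqref{main} is not $o\big(T/(\log T)^{2n+2}\big)$. For these $n$ the exponent $2n+2$ is optimal, and \eqref{expE} gives the best possible order on average. Two points remain open. We have not removed the factor $\log\log T$ for every individual $T$; by Theorem \ref{thm:third} and the bound $J_{n+1}(T)\ll1$, this is equivalent to the boundedness of $\cP(T)$. Nor have we shown, on RH alone, that $\mathcal N$ is empty.

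\subsection{Power savings, short intervals, and the role of RH}
A power saving becomes possible once the second-order term is modified. For $u\ge0$ and a bounded interval $I$, let
\[
V(u)=\sum_{m\ge2}\frac{\Lambda^2(m)}m\,e^{-2|u-\log m|},\qquad B_I=\int_I\Big|\frac{\zeta'}\zeta\big(-\hh+it\big)\Big|^2\d t,
\]
and put
\[
F^*(\alpha)=\frac{V(\alpha\log T)}{\log T}+\frac{B_{(0,T]}}{T\log T}\,T^{-2\alpha}.
\]
This is a precise version of Montgomery's main term $\alpha+T^{-2\alpha}\log T$.

\begin{theorem}\label{thm:power}
Assume RH. Fix an integer $n\ge1$ and a number $0<\theta\le1$. Then
\[
\int_0^T|S_n(t)|^2\,\d t=\frac{C_n}{2\pi^2}\,T+\frac T{2\pi^2(\log T)^{2n}}\int_\theta^\infty\frac{F(\alpha)-F^*(\alpha)}{\alpha^{2n+2}}\Big(1-\frac{\kappa_n}{\alpha^2\log^2T}\Big)\d\alpha+O\bigg(\frac{T^\theta\log\log T}{(\log T)^{2n+2}}\bigg).
\]
Replacing $F^*(\alpha)$ by $\alpha$ costs $O(T^{1-\theta/2})$. For $\theta=2/3$ the total error is then $O(T^{2/3})$.
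\end{theorem}

The first part of Theorem \ref{thm:main} also has a local form. For an interval $I$ of length $H>1$, define
\[
F_I(\alpha)=\Big(\frac H{2\pi}\log H\Big)^{-1}\sum_{\gamma,\gamma'\in I}H^{i\alpha(\gamma-\gamma')}w(\gamma-\gamma').
\]

\begin{theorem}\label{thm:short}
Assume RH, and fix an integer $n\ge0$. For large $T$, uniformly for intervals $I\subset(0,T]$ of length $H\ge\log^4T$,
\[
\int_I|S_n(t)|^2\,\d t=\frac H{2\pi^2}\bigg[M_n(\log H)+\frac1{(\log H)^{2n}}\int_1^\infty\frac{F_I(\alpha)}{\alpha^{2n+2}}\,\d\alpha\bigg]+O\bigg(\frac H{(\log H)^{2n+2}}\Big(\log\log H+\frac{\log^2T}{\log^2H}\Big)\bigg).
\]
\end{theorem}

Lastly, RH cannot be dropped when $n\ge2$. For $n\ge3$ this is essentially due to Fujii \cite{Fu}.

\begin{proposition}\label{prop:RH}
Let $n\ge2$. If RH is false, then $\liminf_{T\to\infty}\frac1T\int_0^T|S_n(t)|^2\,\d t>C_n/2\pi^2$.
\end{proposition}

Since $0\le F(\alpha)\le F(0)\ll\log T$ unconditionally, \eqref{main} is therefore equivalent to RH for each $n\ge2$.

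\subsection{Outline of the proof}
In \cite{G,CQ}, the function $S_n(t)$ is split into a sum over primes and a sum over zeros; Chan \cite{Chan2} does this with a rapidly decreasing kernel. In Section \ref{sec:rep} we make the split below the frequency $\log2$, so that no prime occurs. The whole second moment is then one integral of Montgomery's function, up to $O(\log^2T)$. The weight $w$ is removed exactly by means of a second derivative, which is a known device (compare \cite{Chan1}).

It remains to evaluate $F(\alpha)$ accurately for $0\le\alpha\le1$. The usual error term in this range is $O(1/\sqrt{\log T})$. It comes from the work of Goldston and Montgomery \cite{GM}; see \cite[Section 3]{BGST}, which also mentions a forthcoming refinement by Montgomery and Vaughan, and see \cite{Chan0} for lower-order terms. In Section \ref{sec:zeros} we follow Montgomery's argument, but retain the off-diagonal terms and the contribution of the pole of $\zeta(s)$. In Section \ref{sec:primes} we bound the off-diagonal terms with a sieve, as in \cite{GM}. The gain comes from smoothing $\Delta(x,t)$ in $t$ at the scale $x/\log x$ and then treating its frequencies dyadically. Propositions \ref{prop:zeros} and \ref{prop:Delta} together give, on RH,
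\begin{equation}\label{Mont}
F(\alpha)=F^*(\alpha)+O\Big(T^{\alpha-1}\,\frac{\log\log T}{\log T}+\frac{\log^2T}T\Big)\qquad(0\le\alpha\le1).
\end{equation}
Theorem \ref{thm:sharp} is proved in Section \ref{sec:mean}, and Proposition \ref{prop:RH} in Section \ref{sec:off}.

\subsection{Notation}
Implied constants may depend on $n$ and $\theta$. Our Fourier transform is $\widehat h(u)=\int_\R h(t)e^{-iut}\,\d t$. Euler's function is denoted by $\phi$, and $y_+=\max\{y,0\}$. We use freely the fact that $[t,t+1]$ contains $O(\log(|t|+2))$ ordinates. Given an interval $I$, we write $d(t)$ for the distance from $t$ to the nearer endpoint of $I$.

\section{The representation for the second moment}\label{sec:rep}

\subsection{A representation lemma without primes}
Fix a smooth even function $\chi:\R\to[0,1]$ with $\chi(u)=0$ for $|u|\le\frac14$ and $\chi(u)=1$ for $|u|\ge\frac12$. Let $\varphi$ be the even Schwartz function with $\widehat\varphi=1-\chi$. Then $\int\varphi(y)\,\d y=1$, and $\int y^j\varphi(y)\,\d y=0$ for $j\ge1$. For $n\ge0$ define
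\[
h_n(t)=\frac{t^n}{n!}\,\mathbf 1_{t>0}-\int_{-\infty}^t\frac{(t-y)^n}{n!}\,\varphi(y)\,\d y.
\]
For $t>0$, the moment conditions give $h_n(t)=\frac1{n!}\int_t^\infty(t-y)^n\varphi(y)\,\d y$. Hence $h_n(t)\ll_A(1+|t|)^{-A}$ on $\R$ for every $A$. In the sense of distributions, $h_{n+1}'=h_n$, and $h_0'+\varphi$ is the unit mass at the origin. Therefore
\begin{equation}\label{hhat}
\widehat{h_n}(u)=\frac{\chi(u)}{(iu)^{n+1}}.
\end{equation}

\begin{lemma}\label{lem:rep}
Assume RH, and let $n\ge0$ and $A>0$. If $t>0$ is not an ordinate, then
\[
S_n(t)=\sum_\gamma h_n(t-\gamma)+O_A\big((1+t)^{-A}\big).
\]
\end{lemma}

\begin{proof}
Let $e_n(t)=S_n(t)-\sum_\gamma h_n(t-\gamma)$, so that $e_{n+1}$ is a primitive of $e_n$. By \eqref{RvM}, the jumps of the two terms of $e_0$ cancel. Thus $e_0$ extends to a smooth function on $(0,\infty)$, with
\[
e_0'(t)=\sum_\gamma\varphi(t-\gamma)-\frac{\vartheta'(t)}\pi .
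\]
On RH, the Guinand--Weil formula \cite[Theorem 5.12]{IK} states that, if $\widehat g$ is smooth and compactly supported, then
\[
\sum_\gamma g(\gamma)=g(\tfrac i2)+g(-\tfrac i2)+\frac1\pi\int_\R g(y)\vartheta'(y)\,\d y-\frac1{2\pi}\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\big(\widehat g(\log m)+\widehat g(-\log m)\big).
\]
Take $g(y)=\varphi(t-y)$. The last sum vanishes because $\hh<\log2$, and $\varphi(t\pm\frac i2)$ decreases rapidly. By Stirling's formula, $\vartheta'(y)\ll\log(|y|+2)$, and $\vartheta^{(j+1)}(t)\ll_jt^{-j}$ for $j\ge1$ and $t\ge1$. Expanding $\vartheta'(t-y)$ by Taylor's formula for $|y|\le t/2$, and using the moment conditions, we find that $\int\varphi(y)\vartheta'(t-y)\,\d y=\vartheta'(t)+O_A(t^{-A})$. Hence $e_0'(t)\ll_A(1+t)^{-A}$ for every $A$.

By repeated integration, there are polynomials $p_n$ with $p_{n+1}'=p_n$ and $e_n(t)=p_n(t)+O_A((1+t)^{-A})$ for every $A$. Now \eqref{Litt} gives $e_{n+1}(t)\ll\log(t+2)$. So $p_{n+1}$ is constant, and $p_n=0$.
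\end{proof}

Let $k_n(u)=\chi(u)^2u^{-2n-2}$ for $u>0$ and $k_n(u)=0$ for $u\le0$, and put $\psi_n=k_n-\frac14k_n''$. Then
\begin{equation}\label{psi}
\psi_n(u)\ll(1+u)^{-2n-2}\quad(u\ge0),\qquad \psi_n(u)=\frac1{u^{2n+2}}\Big(1-\frac{\kappa_n}{u^2}\Big)\quad(u\ge\hh).
\end{equation}
Two integrations by parts give
\begin{equation}\label{green}
\int_0^\infty\psi_n(u)e^{-2|u-v|}\,\d u=k_n(v)\quad(v\in\R),\qquad\text{and in particular}\qquad\int_0^\infty\psi_n(u)e^{-2u}\,\d u=0.
\end{equation}
For a bounded interval $I$, let $Z_I(u)=\sum_{\gamma\in I}e^{i\gamma u}$. Since $w$ is the Fourier transform of $e^{-2|v|}$, we have
\begin{equation}\label{defcF}
\cF_I(u):=2\pi\sum_{\gamma,\gamma'\in I}e^{iu(\gamma-\gamma')}w(\gamma-\gamma')=2\pi\int_\R|Z_I(v)|^2e^{-2|u-v|}\,\d v\ \ge0.
\end{equation}
If $I$ has length $H>1$, then $\cF_I(\alpha\log H)=H(\log H)F_I(\alpha)$.

\begin{lemma}\label{lem:planch}
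Assume RH. For $n\ge0$, $T\ge3$ and any interval $I\subset(0,T]$,
\[
\int_I|S_n(t)|^2\,\d t=\frac1{2\pi^2}\int_0^\infty\cF_I(u)\psi_n(u)\,\d u+O(\log^2T).
\]
\end{lemma}

\begin{proof}
Let $s(t)=\sum_{\gamma\in I}h_n(t-\gamma)$, so that $s(t)\ll\log T$. We have $d(t)\le t$ on $I$. Hence Lemma \ref{lem:rep} and the decay of $h_n$ show that
\[
S_n(t)\mathbf 1_I(t)-s(t)\ll\frac{\log T}{(1+d(t))^2}
\]
for almost all real $t$. Consequently $\int_I|S_n|^2=\int_\R|s|^2+O(\log^2T)$. By Plancherel's theorem and \eqref{hhat},
\[
\int_\R|s(t)|^2\,\d t=\frac1\pi\int_0^\infty|Z_I(v)|^2k_n(v)\,\d v.
\]
The lemma now follows from \eqref{green} and \eqref{defcF}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:third}, \ref{thm:power} and \ref{thm:short}}
Here we use Proposition \ref{prop:zeros}, Lemma \ref{lem:V} and Proposition \ref{prop:Delta}, which are proved in the next two sections. We may suppose that $T$ is large. For $I\subset(0,T]$ of length $H$, we have $B_I\ll H\log^2T$. Put
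\[
W_I(u)=\cF_I(u)-HV(u)-B_Ie^{-2u}.
\]
Propositions \ref{prop:zeros} and \ref{prop:Delta}, together with \eqref{psi}, give for $u\ge0$ and $U\ge2$
\begin{equation}\label{Wbound}
W_I(u)\ll e^u\log(u+2)+\log^3T,\qquad \int_0^UW_I(u)\psi_n(u)\,\d u\ll\frac{e^U\log U}{U^{2n+2}}+\log^3T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Take $I=(0,T]$. By \eqref{green}, $\int_0^\infty V\psi_n=C_n$ for $n\ge1$. So Lemma \ref{lem:planch} and the second identity in \eqref{green} give
\[
2\pi^2\int_0^T|S_n(t)|^2\,\d t=C_nT+\int_0^\infty W_I(u)\psi_n(u)\,\d u+O(\log^2T).
\]
Apply \eqref{Wbound} to the range $u\le U=\theta\log T$. In the remaining range, substitute $u=\alpha\log T$ and note that $W_I(\alpha\log T)=T(\log T)(F(\alpha)-F^*(\alpha))$. This proves the first assertion. By Lemma \ref{lem:V}, replacing $F^*(\alpha)$ by $\alpha$ changes the result by
\[
\ll\int_U^\infty\big(Tu^3e^{-u/2}+T(\log T)^2e^{-2u}\big)\frac{\d u}{u^{2n+2}}\ll T^{1-\theta/2}.\qedhere
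\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Split the integral in Lemma \ref{lem:planch} at $U=\log H$. By \eqref{green},
\[
B_I\int_0^Ue^{-2u}\psi_n(u)\,\d u=-B_I\int_U^\infty e^{-2u}\psi_n(u)\,\d u\ll1.
\]
Using Lemma \ref{lem:V} and \eqref{psi}, we arrive at
\begin{equation}\label{master}
\begin{split}
2\pi^2\int_I|S_n(t)|^2\,\d t={}&H\Big(M_n(U)+\frac{2n+3}{4U^{2n+2}}\Big)+\frac H{U^{2n}}\int_1^\infty\frac{F_I(\alpha)}{\alpha^{2n+2}}\Big(1-\frac{\kappa_n}{\alpha^2U^2}\Big)\d\alpha\\
&+\int_0^UW_I(u)\psi_n(u)\,\d u+O\big(\sqrt H\,U^{1-2n}+\log^2T\big).
\end{split}
\end{equation}
In view of \eqref{Wbound} and $\log^3T\le H^{3/4}$, only the term containing $\kappa_n$ remains to be estimated. We use Goldston's positivity argument \cite{G}. The function $(1-|\alpha|)_+$ has a non-negative Fourier transform. Hence termwise comparison shows that $\int F_I(\alpha)(1-|\alpha-b|)_+\,\d\alpha$ is largest when $b=0$. Since $F_I$ is even and non-negative, \eqref{Wbound} and $V(u)\ll 1+u$ give, uniformly in $b$,
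\begin{equation}\label{Favg}
\int_{b-1/2}^{b+1/2}F_I(\alpha)\,\d\alpha\ll\int_0^1F_I(\alpha)\,\d\alpha=\frac1{HU^2}\int_0^U\cF_I(u)\,\d u\ll1+\frac{\log^2T}{U^2}.
\end{equation}
The same bound follows for $\int_1^\infty F_I(\alpha)\alpha^{-2}\,\d\alpha$, and this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Take $I=(0,T]$ and $U=\log T$ in \eqref{master}. We have
\[
\int_0^T\frac{4\,\d t}{(\frac14+t^2)(\frac94+t^2)}=\frac{4\pi}3+O(T^{-3}).
\]
So Proposition \ref{prop:zeros} gives $W_I(\log x)=\Delta(x,T)-\frac{4\pi}3x+O(\sqrt x+\log^3T)$ for $1\le x\le T$. Inserting this into \eqref{master} and comparing with \eqref{defE}, we obtain
\[
E_n(T)=\frac{2n+3}4-\kappa_nJ_{n+1}(T)+\frac{U^{2n+2}}T\int_1^T\Big(\frac{\Delta(x,T)}x-\frac{4\pi}3\Big)\psi_n(\log x)\,\d x+O\Big(\frac{U^3}{\sqrt T}\Big).
\]
The range $1\le x\le2$ contributes $O(1)$ to the integral, which proves the assertion about \eqref{fine}. To get \eqref{third}, replace $\psi_n(\log x)$ by $U^{-2n-2}$. This is admissible because $\Delta(x,T)/x\ll\log\log T$ and
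\[
\int_1^T\big|\psi_n(\log x)-U^{-2n-2}\big|\,\d x\ll\sqrt T+\int_{\sqrt T}^T\frac{1+\log(T/x)}{U^{2n+3}}\,\d x\ll\frac T{U^{2n+3}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pointwise bound is the case $I=(0,T]$ of Theorem \ref{thm:short}. By \eqref{third} and \eqref{Favg}, we have $E_n(T)=\cP(T)+O(1)$. Let $c_0$ be the constant of Proposition \ref{prop:Delta}. For $X\le T\le2X$, Jensen's inequality gives
\[
\exp\Big(\frac{c_0}2|\cP(T)|\Big)\le\frac1{2X-1}\int_1^{2X}\exp\Big(\frac{c_0|\Delta(x,T)|}x\Big)\,\d x .
\]
Integrating over $T$, and applying that proposition to the interval $[0,2X]$, we get
\begin{equation}\label{expP}
\int_X^{2X}\exp\Big(\frac{c_0}2|\cP(T)|\Big)\,\d T\ll X.
\end{equation}
This implies \eqref{expE}.
\end{proof}

\section{Asymptotic formula for $\cF_I(u)$: The sum over pairs of zeros}\label{sec:zeros}

Let $D_x(t)=\sum_mb_m(x)m^{-it}$. Chebyshev's bound gives $\sum_mb_m\ll\sqrt x$ and $\sum_mb_m^2=V(\log x)\ll\log2x$. Expanding the square, we find that
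\begin{equation}\label{Dmean}
\int_0^t|D_x(\tau)|^2\,\d\tau=t\,V(\log x)+\Delta(x,t).
\end{equation}

\begin{proposition}\label{prop:zeros}
Assume RH. Let $T\ge3$, and let $I\subset(0,T]$ be an interval with endpoints $T_1<T_2$ and length $H$. Then, for $x\ge1$,
\[
\cF_I(\log x)=HV(\log x)+\frac{B_I}{x^2}+\Delta(x,T_2)-\Delta(x,T_1)-\int_I\frac{4x\,\d t}{(\frac14+t^2)(\frac94+t^2)}+O\big(\sqrt x+\log^3T\big).
\]
\end{proposition}

\begin{proof}
Put
\[
\Sigma(t)=\sum_\gamma\frac{2x^{i(\gamma-t)}}{1+(t-\gamma)^2},\qquad Q_x(t)=\frac{2x^{1/2-it}}{(\frac12+it)(\frac32-it)},\qquad G(t)=-\frac{\zeta'}\zeta\big(-\hh+it\big),
\]
and let $\Sigma_I$ be the part of $\Sigma$ with $\gamma\in I$. Both $\Sigma(t)$ and $G(t)$ are $O(\log(|t|+2))$.

\smallskip
\noindent 1. \emph{Completing the sum.} The identity
\[
\int_\R\frac{\d t}{(1+(t-\gamma)^2)(1+(t-\gamma')^2)}=\frac\pi2\,w(\gamma-\gamma')
\]
shows that $\cF_I(\log x)=\int_\R|\Sigma_I|^2$. For all real $t$ we have $\Sigma(t)\mathbf 1_I(t)-\Sigma_I(t)\ll(\log T)/(1+d(t))$. Therefore
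\begin{equation}\label{complete}
\cF_I(\log x)=\int_I|\Sigma(t)|^2\,\d t+O(\log^3T).
\end{equation}

\smallskip
\noindent 2. \emph{The explicit formula.} For $x\ge1$ and real $t$, Montgomery's formula \cite{M} reads
\begin{equation}\label{explicit}
\Sigma(t)=Q_x(t)-D_x(t)+\frac{G(t)}x+O\Big(\frac{x^{-5/2}}{1+|t|}\Big).
\end{equation}
It is obtained by moving the contour to the left in
\[
D_x(t)=-\frac1{2\pi i}\int_{\re z=3/4}\frac{\zeta'}\zeta\big(\hh+it+z\big)\frac{2x^z}{1-z^2}\,\d z,
\]
and its error term is the sum of the residues at the trivial zeros. That error term contributes $O(\log^2T)$ to \eqref{complete}. We also deduce from \eqref{explicit} that
\begin{equation}\label{DQ}
D_x(t)-Q_x(t)\ll\log(|t|+2),
\end{equation}
uniformly in $x$.

\smallskip
\noindent 3. \emph{The cross term.} By the functional equation and Stirling's formula, for $t\ge0$,
\[
\overline{G(t)}=\log\frac{1+t}{2\pi}-\sum_{\ell\ge2}\frac{\Lambda(\ell)}{\ell^{3/2+it}}+O\Big(\frac1{1+t}\Big).
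\]
Hence $\int_Im^{-it}\,\overline{G(t)}\,\d t\ll\log T$ uniformly for $m\ge2$, and so $\int_ID_x\overline G\ll\sqrt x\log T$. Trivially $\int_IQ_x\overline G\ll\sqrt x$. It follows that
\[
\cF_I(\log x)=\int_I|D_x(t)-Q_x(t)|^2\,\d t+\frac{B_I}{x^2}+O(\log^3T).
\]

\smallskip
\noindent 4. \emph{The pole.} Write $|D_x-Q_x|^2=|D_x|^2-|Q_x|^2-2\re\big((D_x-Q_x)\overline{Q_x}\big)$. By \eqref{DQ}, the integral of the last term is $O(\sqrt x)$. An application of \eqref{Dmean} finishes the proof.
\end{proof}

\section{Estimates for $V(u)$ and $\Delta(x,t)$: The sums over the primes}\label{sec:primes}

\subsection{The diagonal terms}

\begin{lemma}\label{lem:V}
Assume RH, and let $n\geq0$. For $U\ge1$ we have $V(U)=U+O(U^3e^{-U/2})$ and
\[
\int_0^UV(u)\psi_n(u)\,\d u=M_n(U)+\frac{2n+3}{4U^{2n+2}}+O\big(U^{1-2n}e^{-U/2}\big).
\]
\end{lemma}

\begin{proof}
On RH, $\sum_{m\le y}\Lambda^2(m)=y\log y-y+O(\sqrt y\log^32y)$; see \cite[Section 5]{CQ}. The first claim follows by partial summation, since $\int_0^\infty ve^{-2|U-v|}\,\d v=U+\frac14e^{-2U}$.

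By \eqref{psi} and \eqref{green}, for $v\ge\log2$,
\[
\int_0^U\psi_n(u)e^{-2|u-v|}\,\d u=\frac{\mathbf 1_{v\le U}}{v^{2n+2}}+O\big(U^{-2}e^{-2|U-v|}\big).
\]
Take $v=\log m$ and sum with the weights $\Lambda^2(m)/m$. This gives $\int_0^UV\psi_n=M_n(U)+o(1)$ as $U\to\infty$. Hence the function
\[
\int_0^UV(u)\psi_n(u)\,\d u-M_n(U)-\frac{2n+3}{4U^{2n+2}}
\]
tends to zero at infinity. Its derivative is $(V(U)-U)\psi_n(U)\ll U^{1-2n}e^{-U/2}$, and the second claim follows by integration.
\end{proof}

\subsection{The off-diagonal terms}
The results of this subsection are unconditional. For $x\geq1$, let $\mu_x$ be the measure on $(0,\infty)$ obtained by placing a mass $b_mb_\ell$ at $\log(\ell/m)$ for each pair $m<\ell$. Its total mass is $O(x)$, and
\[
\Delta(x,t)=2\int\frac{\sin t\lambda}\lambda\,\d\mu_x(\lambda).
\]
Selberg's sieve \cite[Corollary 3.14]{MV} shows that an interval of length $y\ge2$ contains $O\big(\frac r{\phi(r)}\frac y{\log^2y}\big)$ primes $p$ for which $p+r$ is prime, uniformly in $r\ge1$ and in the interval. We apply this after enlarging the interval, if necessary, to length $2Y^{2/3}$, and we estimate the higher prime powers trivially. For $Y\ge1$, $1\le r\le4Y$ and any interval $I\subset(Y,2Y]$, the result is
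\begin{equation}\label{sieve}
\sum_{m\in I}\Lambda(m)\Lambda(m+r)\ll\frac r{\phi(r)}\big(|I|+Y^{2/3}\big).
\end{equation}
Below, sums over $Y$ run through $1,2,4,8,\ldots$ We shall use the bounds
\begin{equation}\label{dyadic}
\sum_{r\le y}\frac r{\phi(r)}\ll y,\qquad\sum_Ya(Y/x)^2\,Y^\sigma\ll_\sigma x^\sigma\quad(|\sigma|<2).
\end{equation}

\begin{lemma}\label{lem:mu}
For $x\ge1$ we have
\begin{align}
\mu_x\big((0,\eta]\big)&\ll\min\{\eta x,\eta^2x^2\}&&(0<\eta\le1),\label{mu1}\\
\mu_x\big((\lambda,\lambda+\eta]\big)&\ll\eta x+\lambda x^{2/3}&&(0<\eta\le\lambda\le\hh).\label{mu2}
\end{align}
\end{lemma}

\begin{proof}
Consider the pairs with $Y<m\le2Y$ and $\log(\ell/m)\le1$, and put $r=\ell-m$. For these pairs,
\[
1\le r\le4Y\log(\ell/m),\qquad b_mb_\ell\ll Y^{-1}a(Y/x)^2\Lambda(m)\Lambda(\ell).
\]
By \eqref{sieve}, their contribution to \eqref{mu1} is $O(\eta Ya(Y/x)^2)$, and it vanishes unless $Y\ge1/(4\eta)$. Summing over $Y$ gives $O(\eta x)$ by \eqref{dyadic}. It also gives $O(\eta^2x^2)$, because $a(Y/x)\le x/Y$.

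In \eqref{mu2} we have $r\le8\lambda Y$. For a given $r$, the integer $m$ lies between $r/(e^{\lambda+\eta}-1)$ and $r/(e^\lambda-1)$. The ratio of these two numbers is $1+O(\eta/\lambda)$, so $m$ is confined to a subinterval of $(Y,2Y]$ of length $O(Y\eta/\lambda)$. By \eqref{sieve}, the contribution is $\ll a(Y/x)^2(\eta Y+\lambda Y^{2/3})$. We conclude with \eqref{dyadic}.
\end{proof}

A dyadic decomposition and \eqref{mu1} give
\begin{equation}\label{low}
\int_{(0,R/x]}\frac{\d\mu_x(\lambda)}\lambda\ll x\log2R\qquad(1\le R\le x).
\end{equation}
In particular, the series \eqref{defDelta} converges absolutely, and $\Delta(x,t)\ll x\log2x$. We now improve this bound.

\begin{proposition}\label{prop:Delta}
For $x\ge1$ and all real $t$, we have $\Delta(x,t)\ll x\log\log3x$. Moreover, there is an absolute constant $c_0>0$ such that
\[
\int_I\exp\Big(\frac{c_0|\Delta(x,t)|}x\Big)\,\d t\ll|I|
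\]
for every interval $I\subset\R$ of length at least $x$.
\end{proposition}

\begin{proof}
By the bound just noted, we may assume that $x$ is large. Let $\nu$ be a finite complex measure on $\R$, and let $I$ be an interval of length $1/\eta$. Majorizing $\mathbf 1_I$ by a multiple of a translated Fej\'er kernel gives the standard inequality
\begin{equation}\label{fejer}
\int_I\Big|\int e^{it\lambda}\,\d\nu(\lambda)\Big|^2\d t\ll\frac1\eta\iint_{|\lambda-\lambda'|\le\eta}\d|\nu|(\lambda)\,\d|\nu|(\lambda').
\end{equation}

Take $\eta=\eta_0:=(\log x)/x$. By \eqref{fejer} and \eqref{mu1}, the integral of $|D_x|^2$ over any interval of length $1/\eta_0$ is
\[
\ll\eta_0^{-1}\big(V(\log x)+\mu_x((0,\eta_0])\big)\ll x.
\]
Together with \eqref{Dmean}, this shows that $\Delta(x,t-y/\eta_0)-\Delta(x,t)\ll x(1+|y|)$ for all real $t$ and $y$. Multiplying by $\varphi(y)$ and integrating, we obtain
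\begin{equation}\label{smooth}
\Delta(x,t)=2\int_{(0,\eta_0]}\widehat\varphi\Big(\frac\lambda{\eta_0}\Big)\frac{\sin t\lambda}\lambda\,\d\mu_x(\lambda)+O(x).
\end{equation}
The first assertion now follows from \eqref{low} with $R=\log x$.

For the second, it suffices to treat $|I|=x$. Let $R\ge1$ be an integer, and let $\Delta_R(t)$ be the part of the main term of \eqref{smooth} with $\lambda>R/x$. By \eqref{low},
\[
\Delta(x,t)=\Delta_R(t)+O(x\log2R).
\]
For $1\le j\le\log x$, the bound \eqref{mu2} gives $\mu_x((j/x,(j+1)/x])\ll1$. The measure $\lambda^{-1}\d\mu_x(\lambda)$ therefore has mass $O(x/j)$ on this interval. From \eqref{fejer} with $\eta=1/x$, we get
\[
\int_I|\Delta_R(t)|^2\,\d t\ll x\sum_{j\ge R}\frac{x^2}{j^2}\ll\frac{x^3}R.
\]
Thus $|\Delta_R(t)|\le x$ outside a subset of $I$ of measure $O(x/R)$. Outside that subset, $|\Delta(x,t)|\le Cx\log2R$ for an absolute constant $C$. Letting $R$ run through the powers of two, we obtain the assertion with $c_0=1/(2C)$.
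\end{proof}

\section{Computing the mean of $\cP(T)$: The lower bounds}\label{sec:mean}

\subsection{Reduction to prime pairs}
Let $\fS(r)=0$ for odd $r$, and for even $r$ let
\[
\fS(r)=2\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\mid r,\ p>2}\frac{p-1}{p-2}.
\]
Bombieri and Davenport \cite{BD} proved that, for each fixed $r\ge1$,
\begin{equation}\label{BD}
\sum_{m\le y}\Lambda(m)\Lambda(m+r)\le\big(4\fS(r)+o(1)\big)y\qquad(y\to\infty).
\end{equation}
Define
\[
K(r)=\frac4{r^2}\int_1^\infty(1-\cos rv)\Big(\frac1{v^3}-\frac1{v^5}\Big)\d v>0.
\]

\begin{lemma}\label{lem:mean}
We have $\limsup_{X\to\infty}\cL_X(\cP)\le4\sum_{r\ge1}\fS(r)K(r)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:Delta}, $\int_X^\infty|\Delta(x,T)|\,T^{-2}\,\d T\ll x/X$ for $x\le X$. Hence
\begin{equation}\label{logmean}
\int_1^X\cP(T)\frac{\d T}T=\int_1^X\!\!\int_x^\infty\Delta(x,T)\frac{\d T}{T^2}\frac{\d x}x+O(1)
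=2\int_1^X\sum_{m<\ell}b_mb_\ell\,g\Big(x\log\frac\ell m\Big)\frac{\d x}x+O(1),
\end{equation}
where
\[
g(y)=\int_y^\infty\frac{\sin v}{v^2}\,\d v\ll\min\big\{\log(2+1/y),\,y^{-2}\big\}\ll y^{-3/2}.
\]
Fix $R\ge1$, and consider first the pairs with $r=\ell-m>R$. Those with $\log(\ell/m)>1$ contribute $O(x^{-1/2})$ to the inner sum. By \eqref{sieve} and \eqref{dyadic}, the others contribute
\[
\ll\sum_Ya(Y/x)^2\sum_{r>R}\frac r{\phi(r)}\Big(\frac Y{xr}\Big)^{3/2}\ll R^{-1/2}.
\]
So the pairs with $r>R$ contribute $O(1+R^{-1/2}\log X)$ to \eqref{logmean}.

Now fix $r\le R$. After the substitution $x=my$, its contribution to \eqref{logmean} is
\begin{equation}\label{fixedr}
\sum_m\frac{\Lambda(m)\Lambda(m+r)}{\sqrt{m(m+r)}}\,K_{m,X},\qquad
K_{m,X}=2\int_{1/m}^{X/m}a(y)\,a\Big(\frac{my}{m+r}\Big)\,g\Big(my\log\Big(1+\frac rm\Big)\Big)\frac{\d y}y.
\end{equation}
The integrand is $O_r(a(y)^2y^{-5/2})$, so $K_{m,X}\ll_r\min\{1,(X/m)^{1/2}\}$. By \eqref{sieve}, the terms with $m\notin[\log X,X/\log X]$ therefore sum to $O_r(\log\log X)$. For the remaining $m$, dominated convergence shows that $K_{m,X}$ tends uniformly to
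\[
2\int_0^\infty a(y)^2g(ry)\frac{\d y}y=\frac2r\int_0^\infty\omega(v)\sin rv\,\d v,\qquad\text{where}\quad\omega(v)=\frac1{v^2}\int_0^va(y)^2\,\frac{\d y}y.
\]
Here $\omega(v)=\hh$ for $v\le1$, and $\omega(v)=v^{-2}-\hh v^{-4}$ for $v\ge1$. An integration by parts identifies the limit as $K(r)$. Thus the sum in \eqref{fixedr} equals
\[
K(r)\sum_{m\le X}\frac{\Lambda(m)\Lambda(m+r)}m+o(\log X).
\]
Since $K(r)>0$, we may apply \eqref{BD} with partial summation. The lemma follows on letting $X\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{A numerical bound}

\begin{lemma}\label{lem:num}
We have $\sum_{r\ge1}\fS(r)K(r)<0.78$. Consequently,
\begin{equation}\label{neg}
\limsup_{X\to\infty}\cL_X(\cP)-\frac{4\pi}3<-1.06.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(v)=4(v^{-3}-v^{-5})$ has integral $1$ over $[1,\infty)$. So $K(r)=(1-q(r))/r^2$, where $q(r)=\int_1^\infty f(v)\cos rv\,\d v$. In terms of the cosine integral $\Ci(r)=-\int_r^\infty v^{-1}\cos v\,\d v$, repeated integration by parts gives
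\[
q(r)=\Big(2+\frac{r^2}6\Big)\big(\cos r-r\sin r+r^2\Ci(r)\big)-\cos r+\frac r3\sin r.
\]
With $\fS(2)=1.320323\ldots$, this yields the values in Table \ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|r|r|c|c|}
\hline
$r$&\multicolumn{1}{c|}{$\Ci(r)$}&\multicolumn{1}{c|}{$q(r)$}&$\fS(r)/r^2$&$\fS(r)K(r)$\\ \hline\hline
2&$0.4229808\ldots$&$-0.4251\ldots$&$0.33008\ldots$&$0.4704\ldots$\\ \hline
4&$-0.1409816\ldots$&$0.1945\ldots$&$0.08252\ldots$&$0.0664\ldots$\\ \hline
6&$-0.0680572\ldots$&$-0.0261\ldots$&$0.07335\ldots$&$0.0752\ldots$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The first three non-zero terms of $\sum_r\fS(r)K(r)$.}\label{tab}
\end{center}
\end{table}

For the tail, note that $f(1)=0$. The derivative $f'$ decreases from $f'(1)=8$ to $f'(\sqrt{5/2})=-0.64$, and then increases to $0$. Integrating by parts twice, we get $|q(r)|\le(8+9.28)/r^2\le0.27$ for $r\ge8$. Next, a comparison of Euler factors gives
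\[
\sum_{r\ge1}\frac{\fS(r)}{r^2}=\zeta(2)\prod_p\Big(1-\frac1{p(p-1)}\Big)=0.61513\ldots,
\]
the product being Artin's constant $0.3739558\ldots$ Hence $\sum_{r\ge8}\fS(r)/r^2<0.1292$, and
\[
\sum_{r\ge1}\fS(r)K(r)<0.4705+0.0665+0.0753+1.27\cdot0.1292<0.78.
\]
Since $4\pi/3>4.188$, Lemma \ref{lem:mean} gives \eqref{neg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
By \eqref{third} and \eqref{neg},
\begin{equation}\label{upper}
\limsup_{X\to\infty}\cL_X(E_n)<-1.06+\frac{2n+3}4-\kappa_n\liminf_{T\to\infty}J_{n+1}(T).
\end{equation}

\smallskip
\noindent\emph{Part} (I). For $n=0$ it is enough to use $J_1(T)\ge0$. For $n=1$ we need a lower bound for $J_2(T)$. The Fourier transform of $(2-|\alpha|)_+$ is non-negative and equals $4$ at the origin. Keeping only the diagonal terms in the definition of $F$, we get
\[
\int_{-2}^2F(\alpha)(2-|\alpha|)\,\d\alpha\ge4+o(1).
\]
By Montgomery's theorem (or by \eqref{Mont}), the range $|\alpha|\le1$ contributes $2+2\int_0^1\alpha(2-\alpha)\,\d\alpha+o(1)=\frac{10}3+o(1)$. Therefore $\int_1^2F(\alpha)(2-\alpha)\,\d\alpha\ge\frac13+o(1)$. On $[1,2]$ we have $\alpha^6(2-\alpha)\le\frac27(\frac{12}7)^6<7.3$. It follows that $\liminf J_2(T)\ge1/21.9>0.045$. As $\kappa_1=5$, the right-hand side of \eqref{upper} is less than $-1.06+1.25-0.225=-0.035$.

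\smallskip
\noindent\emph{Part} (II). For $\re s>0$, let $\Phi_X(s)$ be the mean $\cL_X$ of the function
\[
T\longmapsto\int_1^\infty F(\alpha,T)\,\alpha^{-s-2}\,\d\alpha .
\]
By \eqref{Favg}, the functions $\Phi_X$ are holomorphic and uniformly bounded in $\re s>0$. By \eqref{expP}, $\cL_X(\cP)$ is bounded. Montel's theorem gives a sequence $X\to\infty$ along which $\Phi_X$ converges to a bounded holomorphic function $\Phi$ on $\re s>0$, and along which $\cL_X(\cP)-\frac{4\pi}3$ converges to a number $\xi$. By \eqref{neg}, $\xi<-1.06$.

Let $n\in\mathcal N$ and $s=2n+2$. Averaging \eqref{third} gives $\xi+\frac14(s+1)-\frac14s(s+1)\Phi(s)=0$, that is,
\begin{equation}\label{Phi}
\Phi(s)=\frac{s+1+4\xi}{s(s+1)}.
\end{equation}
Both sides of \eqref{Phi} are bounded and holomorphic in $\re s>1$. If $\sum_{n\in\mathcal N}1/n$ diverges, then the points $2n+2$ with $n\in\mathcal N$ violate the Blaschke condition for this half-plane. In that case \eqref{Phi} holds identically there, and hence throughout $\re s>0$. But $1+4\xi\ne0$, so the right-hand side is unbounded as $s\to0^+$. This is a contradiction.

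\smallskip
\noindent\emph{Part} (III). The conjecture and \eqref{Favg} give $J_{n+1}(T)\to1/(2n+3)$. The right-hand side of \eqref{upper} is then $-1.06+\frac14=-0.81$. \qed

\section{Zeros off the critical line: Proof of Proposition \ref{prop:RH}}\label{sec:off}

We use the following unconditional formula of Fujii \cite{Fu}; see also \cite[Lemma 1 and Section 2.1]{I}. For $n\ge2$ and $t\ge14$,
\begin{equation}\label{Fujii}
S_n(t)=2\sum_{\substack{0<\gamma<t\\ \beta>1/2}}\ \sum_{1\le j\le n/2}\frac{(-1)^{j-1}}{(2j)!\,(n-2j)!}(\beta-\hh)^{2j}(t-\gamma)^{n-2j}+O(\log t).
\end{equation}
Suppose that RH fails, and let first $n\ge3$. When $t-\gamma$ exceeds a suitable constant, the inner sum is $\gg(\beta-\hh)^2(t-\gamma)^{n-2}$. The other zeros contribute $O(\log t)$. Hence $S_n(t)\gg t^{n-2}$ for large $t$, and the lower limit in the proposition is infinite.

Now let $n=2$, and put $A=\sum_{\gamma>0,\ \beta>1/2}(\beta-\hh)^2\in(0,\infty]$. By \eqref{Fujii} with $n=3$,
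\[
\frac1T\int_0^TS_2(t)\,\d t=\frac{S_3(T)-\delta_3}T\longrightarrow A.
\]
If $A=\infty$, the Cauchy--Schwarz inequality finishes the proof. If $A<\infty$, then $S_0$, $S_1$ and $S_2$ are all $O(\log(t+2))$. For a fixed integer $m\ge2$, Landau's formula \cite{La} states that $\sum_{0<\gamma\le T}m^\rho=-\frac T{2\pi}\Lambda(m)+O_m(\log T)$. Pairing $\rho$ with $1-\overline\rho$ and using $A<\infty$, we deduce that
\[
\sum_{0<\gamma\le T}m^{i\gamma}=-\frac{T\Lambda(m)}{2\pi\sqrt m}+O_m(\log T).
\]
Also $\int_0^Tm^{it}\vartheta'(t)\,\d t\ll\log T$. So \eqref{RvM} and three integrations by parts give
\[
\bigg|\frac1T\int_0^TS_2(t)\,m^{\pm it}\,\d t\bigg|\longrightarrow\frac{\Lambda(m)}{2\pi\sqrt m\,(\log m)^3}.
\]
Any finite collection of the functions $1$ and $m^{\pm it}$ is asymptotically orthonormal for the measure $\d t/T$ on $[0,T]$. Bessel's inequality therefore yields
\[
\liminf_{T\to\infty}\frac1T\int_0^T|S_2(t)|^2\,\d t\ge A^2+\frac{C_2}{2\pi^2}>\frac{C_2}{2\pi^2},
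\]
as required. \qed

\end{document}
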